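# A Short Proof of the Liang–Mu–Syrgkanis Theorem on Dynamic Information Acquisition

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent divides attention among correlated Gaussian sources and chooses when to stop and act. Liang, Mu, and Syrgkanis showed that under any of three conditions on the prior, one deterministic attention path is optimal for every decision problem, and that this path consists of finitely many constant stages with growing support. We give a short, self-contained proof of their theorem. The entire path is read off from the projection of a ray onto an orthant, and one elementary maximum principle shows that it is feasible under each of the three conditions.

## 1 Introduction

Consider an agent who cares about a weighted sum of $K$ correlated Gaussian attributes. Each attribute has its own information source. The agent splits a fixed flow of attention among the sources until she decides to act. Her best split could in principle depend on what she has seen, on her patience, and on the decision she faces.

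Liang, Mu, and Syrgkanis (2022, henceforth LMS) proved that it depends on none of these if the sources are substitutes, if they are complements, or if the prior precision matrix is diagonally dominant. The agent then passes through at most $K$ stages, using a constant mixture in each and never dropping a source.

This paper gives a simpler proof of that result, with no additional hypotheses. The main task is to show that the allocation minimizing posterior variance grows, source by source, with the attention budget. LMS build this allocation one stage at a time. They change basis in each stage and use the Hessian of the posterior variance to keep marginal values equal. They must then show that the resulting attention shares are positive. Under diagonal dominance, this takes a theorem of Carlson and Markham (1979) on Schur complements, and a separate argument when dominance is weak. For substitutes, it takes the inverse-positivity of $M$-matrices. For complements, their analysis also needs a theorem of Johnson (1982) on inverse $M$-matrices and a system of differential inequalities.

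Our proof uses none of these. We index allocations by the shadow price of attention in place of the budget. The candidate allocations are then the Lagrange multipliers of a single projection problem, so the whole path exists and is continuous from the outset. We prove monotonicity by comparing the solutions at two arbitrary prices, which takes a few lines under each condition. The stages follow from monotonicity. We never differentiate the posterior variance or induct over stages, and ties and weak inequalities need no special treatment.

### 1.1 Related Literature

The model and both theorems are due to LMS, whose arXiv version we follow. So is the time-change argument that converts variance minimization into dynamic optimality, which extends Greenshtein (1996). We prove that step in full as Lemma 2. Our only addition to it is a standard quantile argument, which handles stopping rules that depend on more than the posterior mean of the state. The simplification lies in the rest of the proof.

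With a fixed budget, the agent's problem is one of Bayesian $c$-optimal design, and Lemma 1 is a form of the easy half of the equivalence theorem for such problems (Pukelsheim, 1993). Sagnol and Pauwels (2019) connected these designs to the lasso. Sagnol and Pronzato (2023) expressed the dual problem as a projection and computed designs along the lasso path.

The monotonicity argument also has antecedents. Our system $(\star)$ below is a parametric linear complementarity problem, of the form that Berthier (2025) uses for the non-negative lasso. For complements, weak monotonicity of its solution is an instance of a theorem of Cottle (1972). Diagonal dominance is known to make lasso paths monotone; see Efron et al. (2004), Duan et al. (2011), and the boundary lemma of Tibshirani and Taylor (2011). The inequality that we derive in that case is an analogue of the slope bound in Tibshirani et al. (2012). Lemma 3 is a finite-dimensional version of the truncation proof of the maximum principle (Kinderlehrer and Stampacchia, 1980). We invoke none of these results. Our contribution is to bring this point of view to the attention problem and to obtain all three cases directly from one lemma.

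## 2 Model

The attributes $\theta=(\theta_1,\dots,\theta_K)'$ have prior $\mathcal N(\mu,\Sigma)$, with $\Sigma$ positive definite.

**Assumption 1.** The payoff-relevant state is $\omega=\alpha'\theta$, where every $\alpha_i>0$.

We write
$$P=\Sigma^{-1},\qquad c=\Sigma\alpha,$$
so that $c_i$ is the prior covariance of $\theta_i$ with $\omega$. The vector of ones is $\mathbf 1$, and vector inequalities hold coordinatewise.

A *strategy* selects, as a function of past observations, attention levels $\beta(t)\ge0$ with $\mathbf 1'\beta(t)\le1$. The agent observes
$$dX_i(t)=\beta_i(t)\,\theta_i\,dt+\sqrt{\beta_i(t)}\,d\mathcal B_i(t),$$
where the $\mathcal B_i$ are Brownian motions independent of each other and of $\theta$. As in LMS, we consider strategies for which these equations have a solution. Let $(\mathcal F_t)$ be the augmented filtration of the observations, and let $r(t)=\int_0^t\beta$ be cumulative attention.

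Beliefs follow the standard Gaussian filter (Liptser and Shiryaev, 2001, Chapters 11–12). At any time or stopping time $t$, the posterior of $\theta$ is normal with precision $P+\operatorname{diag}r(t)$ and mean $(P+\operatorname{diag}r(t))^{-1}(P\mu+X(t))$. The posterior of $\omega$ is therefore normal, with a continuous mean process $M_t$ and variance $v_t=V(r(t))$, where
$$V(r)=\alpha'(P+\operatorname{diag}r)^{-1}\alpha .$$
Beliefs at $t=\infty$ are defined as limits.

At a stopping time $\tau\in[0,\infty]$ of her choice, the agent takes an action $a$ and receives $u(\tau,a,\omega)$. Let
$$U(t,m,v)=\max_a\ \mathbb E_{\omega\sim\mathcal N(m,v)}\,u(t,a,\omega).$$

**Assumption 2.** $U(t,m,v)$ is weakly decreasing in $t$.

The *value* of a strategy is $\sup_\tau\mathbb E\,U(\tau,M_\tau,v_\tau)$, where these expected payoffs are understood to be well defined. A strategy is *optimal* if no other strategy has a higher value.

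## 3 Main Results

The following are Theorems 1 and 2 of LMS. Section 4 describes the argument, and the appendix contains the complete proofs.

### 3.1 Two Attributes

**Assumption 3.** $c_1+c_2\ge0$.

**Theorem 1.** *Let $K=2$, let Assumption 3 hold, and label the sources so that $c_1\ge c_2$. It is optimal to attend only to source 1 before time*
$$t^*=\frac{c_1-c_2}{\alpha_2\det\Sigma},$$
*and to use the allocation $\alpha/(\alpha_1+\alpha_2)$ from then on.*

### 3.2 $K$ Attributes

**Assumption 4 (Perpetual Substitutes).** $P_{ij}\le0$ for all $i\ne j$.

**Assumption 5 (Perpetual Complements).** $\Sigma_{ij}\le0$ for all $i\ne j$, and $c\ge0$.

**Assumption 6 (Diagonal Dominance).** $P_{ii}\ge\sum_{j\ne i}|P_{ij}|$ for all $i$.

**Theorem 2.** *Let at least one of Assumptions 4, 5, and 6 hold. For some $m\le K$ there are times $0=t_0<t_1<\dots<t_m=\infty$, sets $\emptyset\ne B_1\subsetneq\dots\subsetneq B_m=\{1,\dots,K\}$, and a deterministic optimal strategy $\beta$ such that:*

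- *on each interval $[t_{k-1},t_k)$, the allocation $\beta(t)$ is constant and its support is exactly $B_k$;*
- *on the last interval, $\beta(t)$ is proportional to $\alpha$.*

*This strategy depends only on $\Sigma$ and $\alpha$.*

## 4 Explanation of Results

### 4.1 Uniform Optimality

No strategy can bring the posterior variance at time $t$ below
$$v_t^*=\min\{V(r):\ r\ge0,\ \mathbf 1'r\le t\}.$$
Following LMS, call a deterministic strategy *uniformly optimal* if it attains $v_t^*$ at every $t$. Such a strategy is optimal (Lemma 2). The reason is that, when time is measured by the variance resolved so far, the posterior mean is a Brownian motion under every strategy. Strategies differ only in how long they take to traverse it.

### 4.2 Pricing Attention

Suppose the agent could buy attention at unit price $1/s^2$. After she buys the vector $q$, let $y_i$ be $s$ times the posterior covariance of $\theta_i$ with $\omega$, so that
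$$(P+\operatorname{diag}q)\,y=s\alpha .$$
The marginal value of source $i$ is $y_i^2/s^2$. She should therefore have $|y_i|\le1$ for every source, with equality for those she uses.

We guess that $y_i=+1$ for every source in use, and we set aside the constraint $y\ge-\mathbf 1$. Then $q_iy_i=q_i$, and the equation becomes linear:
$$Py+q=s\alpha,\qquad y\le\mathbf 1,\qquad q\ge0,\qquad q_i(1-y_i)=0\ \text{ for all } i. \tag{$\star$}$$
The first condition can also be written $y=sc-\Sigma q$.

The system $(\star)$ says that $y$ is the projection of $sc$ onto the orthant $\{y\le\mathbf 1\}$, in the norm defined by $P$, with multiplier $q$. So for any prior it has a unique solution $(y(s),q(s))$.

### 4.3 Feasibility and Stages

Two things remain to be checked: that the omitted constraint $y(s)\ge-\mathbf 1$ holds, and that $q(s)$ rises with $s$. Lemma 4 derives both from each of Assumptions 4–6.

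The agent can then travel along the curve $q(s)$. Its support can only grow, and while the support is fixed, $(\star)$ makes $q(s)$ affine in $s$. These affine pieces are the stages. In the last one, $y=\mathbf 1$ and $q(s)=s\alpha-P\mathbf 1$.

*Example 1.* Let $\alpha=\mathbf 1$, and take the diagonally dominant precision matrix
$$P=\begin{pmatrix}2&1&0\\1&4&-1\\0&-1&2\end{pmatrix}.$$
Then $q(s)=0$ for $s\le 3/2$, and afterwards the solution of $(\star)$ is as follows.

| $s$ | $y(s)$ | $q(s)$ |
|---|---|---|
| $[\frac32,\frac83]$ | $(\frac{3s-1}{7},\frac{s+2}{7},1)$ | $(0,0,\frac{8s-12}{7})$ |
| $[\frac83,4]$ | $(1,\frac s4,1)$ | $(\frac{3s}{4}-2,0,\frac{5s}{4}-2)$ |
| $[4,\infty)$ | $(1,1,1)$ | $(s-3,s-4,s-1)$ |

Elapsed time is $\mathbf 1'q(s)$. So the agent attends to source 3 until time $4/3$, uses the mixture $(3/8,0,5/8)$ until time $4$, and then divides attention equally.

## 5 Discussion

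Assumptions 4–6 enter the proof only through Lemma 4. Theorem 2 therefore holds for any pair $(\Sigma,\alpha)$ that satisfies the two conclusions of that lemma.

The lemma also shows why demand for a source in use keeps growing. For substitutes, $q_i(s)$ grows at rate at least $\alpha_i$, the rate it would have with independent attributes. For complements and under diagonal dominance, it grows at least in proportion to $s$.

---

# Appendix

## A Preliminaries

### A.1 Posterior Variance

**Lemma 1.** *Suppose $(y,q)$ solves $(\star)$ for some $s>0$, and $y\ge-\mathbf 1$. Then $V(q)=v_t^*$ for $t=\mathbf 1'q$.*

*Proof.* For positive definite $H$, completing the square gives $b'H^{-1}b\ge2b'y-y'Hy$, with equality if $Hy=b$. Take $b=s\alpha$ and $H=P+\operatorname{diag}r$, where $r\ge0$. Since $y_i^2\le1$,
$$s^2V(r)+\mathbf 1'r\ \ge\ 2s\alpha'y-y'Py+\sum_i r_i(1-y_i^2)\ \ge\ 2s\alpha'y-y'Py .$$
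At $r=q$ both inequalities are equalities, because $q_iy_i=q_i$ and $Py+q=s\alpha$. So $q$ minimizes $s^2V(r)+\mathbf 1'r$ over $r\geq 0$. In particular, $V(r)\ge V(q)$ whenever $\mathbf 1'r\le\mathbf 1'q$. ∎

### A.2 From Uniform Optimality to Optimality

We use the Dambis–Dubins–Schwarz theorem (Revuz and Yor, 1999, Section V.1, in particular Theorem 1.7). Let $M$ be a continuous martingale with constant $M_0$. On an extension of the probability space, there are a filtration $(\mathcal G_x)$ and a $(\mathcal G_x)$-Brownian motion $W$, started at $M_0$, such that $M_t=W_{\langle M\rangle_t}$. For each stopping time $\tau$, the variable $\langle M\rangle_\tau$ is a $(\mathcal G_x)$-stopping time.

**Lemma 2.** *A uniformly optimal strategy $S^*$ is optimal.*

*Proof.* The function $v_t^*$ is continuous, since $S^*$ attains it. It decreases strictly to $0$, since $V(r+h\mathbf 1)$ decreases strictly to $0$ in $h$. Hence $t\mapsto v_0-v_t^*$ has an increasing inverse $T:[0,v_0]\to[0,\infty]$. Define
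$$g(x,m)=U(T(x),m,v_0-x).$$

Fix any strategy and any stopping time $\tau$ with expected payoff above $-\infty$. Both $M_t$ and $M_t^2+v_t=\mathbb E[\omega^2\mid\mathcal F_t]$ are continuous martingales, and $v_t$ is non-increasing. So $\langle M\rangle_t=v_0-v_t$. Take $W$ and $(\mathcal G_x)$ as above, and put $\nu=v_0-v_\tau$. From $v_\tau\ge v_\tau^*$ we get $T(\nu)\le\tau$. Assumption 2 then gives
$$\mathbb E\,U(\tau,M_\tau,v_\tau)\le\mathbb E\,g(\nu,W_\nu). \tag{1}$$

Next we replace $\nu$ by rules that use only $W$. Let $F(x)=\mathbb P(\nu\le x\mid W)$ be the conditional distribution function of $\nu$ given the path of $W$. The increments of $W$ after $x$ are independent of $\mathcal G_x$, so $F(x)$ is almost surely determined by the path up to $x$. For $z\in(0,1)$, let $\nu_z=\min\{x:F(x)\ge z\}$. Since $\{\nu_z\le x\}=\{F(x)\ge z\}$, this is a stopping time for the completed filtration of $W$, with values in $[0,v_0]$. The $\nu_z$ are the conditional quantiles of $\nu$, so
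$$\mathbb E\,g(\nu,W_\nu)=\int_0^1\mathbb E\,g(\nu_z,W_{\nu_z})\,dz. \tag{2}$$

Under $S^*$, the posterior mean is $W^*_{v_0-v_t^*}$ for a Brownian motion $W^*$ with the same law as $W$. By time $T(x)$ the agent has observed $W^*$ on $[0,x]$. She can therefore apply the rule $\nu_z$ to $W^*$ and stop at time $T(\nu_z)$, which earns $\mathbb E\,g(\nu_z,W_{\nu_z})$. By (1) and (2), the value of $S^*$ is at least $\mathbb E\,U(\tau,M_\tau,v_\tau)$. If the latter is finite, some $\nu_z$ itself earns at least that much. ∎

### A.3 A Maximum Principle

**Lemma 3.** *Let $H$ be positive definite. Suppose that either*

- *$H$ has non-positive off-diagonal entries and $I=[0,\infty)$, or*
- *$H$ is diagonally dominant and $I=[-\delta,\delta]$ for some $\delta>0$.*

*Then:*

*(a) If $p\in I^K$, then $(Hp)_i\le0$ when $p_i$ is the left endpoint of $I$, and $(Hp)_i\ge0$ when $p_i$ is the right endpoint.*

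*(b) If $d_i(Hd)_i\le0$ for every $i$ with $d_i\notin I$, then $d\in I^K$.*

*Proof.* (a) In the first case, $p_i=0$ gives $(Hp)_i=\sum_{j\ne i}H_{ij}p_j\le0$. In the second, $H_{ii}p_i=\pm\delta H_{ii}$, while $|\sum_{j\ne i}H_{ij}p_j|\le\delta H_{ii}$.

(b) Let $p_i$ be the point of $I$ nearest to $d_i$, and let $e=d-p$. If $e_i\ne0$, then $d_i\notin I$ and $e_i$ has the sign of $d_i$. So $e_i(Hd)_i\le0$ by hypothesis, and $e_i(Hp)_i\ge0$ by (a). Summing over $i$ gives $e'He=e'Hd-e'Hp\le0$, so $e=0$. ∎

## B Proof of Theorem 1

We have $c_1\ge|c_2|$ and $c\ne0$, so $c_1>0$. For $t\le t^*$, put $q=(t,0)'$ and $s=(1+t\Sigma_{11})/c_1$. Then
$$y=sc-\Sigma q=\Big(1,\ \frac{c_2+t\,\alpha_2\det\Sigma}{c_1}\Big)'.$$
As $t$ goes from $0$ to $t^*$, the second coordinate rises from $c_2/c_1\ge-1$ to $1$. So $(\star)$ holds and $y\ge-\mathbf 1$. Once $y=\mathbf 1$, adding $h\alpha$ to $q$ and $h$ to $s$ preserves $(\star)$ for every $h\ge0$. The stated strategy is thus uniformly optimal by Lemma 1, and optimal by Lemma 2. ∎

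## C Proof of Theorem 2

### C.1 The Candidate Path

For $s\ge0$, the conditions $(\star)$ are the Kuhn–Tucker conditions for minimizing the strictly convex function $\frac12(y-sc)'P(y-sc)$ subject to $y\le\mathbf 1$. They therefore have a unique solution $(y(s),q(s))$. The solution is continuous in $s$, because projection onto a closed convex set is continuous. By inspection, it equals $(0,0)$ at $s=0$, and it equals $(\mathbf 1,\ s\alpha-P\mathbf 1)$ for all large $s$.

### C.2 Comparing Two Prices

**Lemma 4.** *Under any of Assumptions 4, 5, and 6, the following hold for all $s\ge0$:*

*(i) $y(s)\ge-\mathbf 1$.*

*(ii) If $q_i(s)>0$ and $\hat s>s$, then $q_i(\hat s)>q_i(s)$.*

*Proof.* Let $(y,q)$ and $(\hat y,\hat q)$ be the solutions at $s$ and $\hat s=s+\delta$, where $\delta>0$. The linear equation in $(\star)$ gives
$$\hat q-q=\delta\alpha-P(\hat y-y), \tag{3}$$
$$s\hat q-\hat sq=P(\hat sy-s\hat y). \tag{4}$$
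When $q_i>0$, the inequality $s\hat q_i\ge\hat sq_i$ is enough for (ii).

*Substitutes.* Let $d=\hat y-y$. If $d_i<0$, then $\hat y_i<1$, so $\hat q_i=0$, and (3) gives $(Pd)_i=\delta\alpha_i+q_i>0$. Hence $d\ge0$ by Lemma 3(b). Since $y(0)=0$, this proves (i).

If $q_i>0$, then $y_i=1$, which forces $d_i=0$. Lemma 3(a) gives $(Pd)_i\le0$, so $\hat q_i-q_i\ge\delta\alpha_i>0$ by (3). This proves (ii).

*Complements.* For each $i$, either $y_i=1$ or $q_i=0$. In the latter case, $y_i=sc_i-(\Sigma q)_i\ge0$ by Lemma 3(a). This proves (i).

Let $d=s\hat q-\hat sq$. If $d_i<0$, then $q_i>0$, so $y_i=1$, and (4) gives $(\Sigma d)_i=\hat s-s\hat y_i>0$. Hence $d\ge0$ by Lemma 3(b). This proves (ii).

*Diagonal dominance.* If $y_i\notin[-1,1]$, then $y_i<-1$, so $q_i=0$ and $(Py)_i=s\alpha_i\ge0$. Lemma 3(b) with $I=[-1,1]$ proves (i).

Let $d=\hat sy-s\hat y$. By $(\star)$,
$$q_i>0\ \Rightarrow\ d_i=\hat s-s\hat y_i\ge\delta,\qquad\qquad \hat q_i>0\ \Rightarrow\ d_i=\hat sy_i-s\le\delta .$$
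So if $d_i>\delta$, then $\hat q_i=0$, and $(Pd)_i\le0$ by (4). If $d_i<-\delta$, then $q_i=0$, and $(Pd)_i\ge0$ by (4). Hence $d\in[-\delta,\delta]^K$ by Lemma 3(b). Now $q_i>0$ forces $d_i=\delta$, and Lemma 3(a) gives $s\hat q_i-\hat sq_i=(Pd)_i\ge0$. This proves (ii). ∎

### C.3 Reading Off the Stages

By Section C.1 and Lemma 4(ii), each $q_i(s)$ vanishes on a bounded interval $[0,\sigma_i]$ and increases strictly afterwards. List the distinct values of $\sigma_1,\dots,\sigma_K$ as $s_0<\dots<s_{m-1}$, so that $m\le K$, and put $s_m=\infty$. The sets
$$B_k=\{i:\sigma_i\le s_{k-1}\},\qquad k=1,\dots,m,$$
are nonempty and strictly nested, and $B_m=\{1,\dots,K\}$.

For $s\in(s_{k-1},s_k)$, the support of $q(s)$ is $B=B_k$, and $y_i(s)=1$ for $i\in B$. The rows of $y=sc-\Sigma q$ indexed by $B$ give
$$q_B(s)=(\Sigma_{BB})^{-1}(sc_B-\mathbf 1).$$
So $q(s)$ has a constant derivative $b^k$ on this interval. This derivative is zero outside $B_k$, and it is strictly positive on $B_k$ by Lemma 4(ii). On the last interval, $b^m=\Sigma^{-1}c=\alpha$.

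It follows that $t(s)=\mathbf 1'q(s)$ increases continuously and strictly from $0$ to $\infty$ on $[s_0,\infty)$. Put $t_k=t(s_k)$, with $t_m=\infty$, and define
$$\beta(t)=\frac{b^k}{\mathbf 1'b^k}\qquad\text{for }t\in[t_{k-1},t_k).$$
This strategy has the form stated in the theorem, and it depends only on $\Sigma$ and $\alpha$. Its cumulative attention at time $t(s)$ is $q(s)$. By Lemma 4(i) and Lemma 1 it is uniformly optimal, and by Lemma 2 it is optimal. ∎
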